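# Pseudocodeword weights of expander codes without matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelley and Sridhara bounded the minimum pseudocodeword weight on the binary symmetric channel (BSC) for four families of expander codes. We derive all four bounds from one averaging lemma, whose proof is a single chain of inequalities. We use no matchings, flows, orientations or linear programming duality. The argument also removes an integrality hypothesis and proves the conjecture stated in their paper.

## 1. Statements

A Tanner graph is a simple bipartite graph between a set $V$ of *variables* and a set of *checks*. We write $\Gamma$ for neighbourhoods and $p(X)=\sum_{v\in X}p_v$. Each check $z$ carries a binary linear code on $\Gamma(z)$, of minimum distance $D_z\ge1$. For a parity check, $D_z=2$.

A *pseudocodeword* $p\in[0,1]^V$ is obtained from a codeword of a finite cover of the Tanner graph by averaging over the copies of each variable. Its restriction to $\Gamma(z)$ is therefore an average of local codewords. Every local codeword satisfies the following linear inequality, so $p$ does too:

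$$D_z\,p_v\le p(\Gamma(z))\qquad\text{for all }v\in\Gamma(z). \tag{1}$$

This is the only property of pseudocodewords that we use.

Throughout, $p$ is a nonzero nonnegative vector satisfying (1). Let $U$ index its $e$ largest coordinates, where $e\ge1$ is least such that $p(U)\ge p(V\setminus U)$. The *BSC weight* of $p$ is

$$w=\begin{cases}2e&\text{if }p(U)=p(V\setminus U),\\ 2e-1&\text{if }p(U)>p(V\setminus U).\end{cases}$$

**Theorem A (vertex expanders).** Suppose that every variable has degree $c\ge1$ and every check has distance $D$. Let $\frac2{D+1}<\delta<1$, and let $k\ge0$ be an integer. If $|\Gamma(Y)|\ge\delta c|Y|$ for every set $Y$ of at most $k$ variables, then

$$w>2\theta k-1,\qquad\text{where}\quad \theta=\frac{(D+1)\delta-2}{D\delta-1}=1-\frac{1-\delta}{D\delta-1}\in(0,1).$$

**Theorem B (spectral expanders).** Let the variables be the $N$ edges of a simple graph $G$, and let the checks be its vertices. Assume one of the following.

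1. *Regular case.* $G$ is $d$-regular on $n$ vertices, and every check has distance $\epsilon d$. Put $\lambda=\mu/d$, where $\mu$ is the second largest absolute value of an adjacency eigenvalue.
2. *Bipartite case.* $G$ is bipartite, and the vertices on side $i$ have degree $d_i$ and distance $\epsilon_id_i$. Put $\epsilon=\sqrt{\epsilon_1\epsilon_2}$ and $\lambda=\mu/\sqrt{d_1d_2}$, where $\mu$ is the second singular value of the biadjacency matrix. (As usual, this discards the trivial eigenvalues $\pm\sqrt{d_1d_2}$ of $G$.)

If $\lambda<1$, then

$$w\ge N\epsilon\,\frac{\epsilon/2-\lambda}{1-\lambda}.$$

The main result of Kelley and Sridhara [KS] consists of their Theorems 1–4, one for each family of codes. Theorem A contains their Theorems 1 and 2. Theorem B contains their Theorems 3 and 4 and their Conjecture 1. Section 6 checks these implications and also covers their separate bound for the Gaussian channel.

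## 2. Earlier proofs, and what is new

**Vertex expanders.** Feldman, Malkin, Servedio, Stein and Wainwright [FMSSW] showed that linear programming (LP) decoding corrects $\theta(k-1)$ errors when $D=2$, $\delta>\frac23+\frac1{3c}$ and $\delta c$ is an integer. They build a dual witness from a maximum flow. The proofs in [KS] treat general $D$ by applying Hall's theorem to an auxiliary graph.

The simplest proof I know that reaches the constant $\theta$ is Viderman's [V1], for $D=2$, $\delta>\frac23$ and integral $\delta c$. It enlarges the error set, applies the polygamous form of Hall's theorem, checks an edge weighting on three classes of variables, and invokes the dual witness theorem of [FMSSW]. Berinde et al. [BGIKS] give a matching-free argument for the analogous problem in compressed sensing. It needs $\delta>\frac56$ and reaches only sets of size $k/2$.

**Spectral expanders.** Here [KS] constructs a matching with capacities by alternating paths. For bipartite graphs with $d_1=d_2$, Feldman and Stein [FS] and Skachek [S] orient the error pattern and build a dual witness. This gives an LP decoding radius of about $\epsilon_1\epsilon_2N/4$. So for equal degrees the bound in Theorem B is essentially known, apart from rounding.

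**What is new.** The contribution is the proof. The matchings and orientations above decide, at each check, to which variables inequality (1) is applied. We apply it to the largest available coordinate and average over level sets. This removes the matching and everything built on it. One lemma serves all four families, and the only outside tool is the spectral theorem.

The statements also improve on [KS]:

- Theorem A does not need $\delta c$ to be an integer. It also weakens their hypothesis $\delta>\frac{2+1/c}{D+1}$ to $\delta>\frac2{D+1}$, as [V1] did for $D=2$.
- Theorem B proves their conjecture for arbitrary degrees, with no rounding loss. I know of no earlier proof of the conjecture as stated.

**Borrowed ideas.** Averaging over level sets is standard from Cheeger-type inequalities, and is the integral form of the sorting argument in [BGIKS]. The growth process in Section 4 comes from Viderman's combinatorial decoder [V2]. Inequality (2) is the expander mixing lemma in the form of [AC] and [RS]. Everything we use from these sources is proved below.

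## 3. The lemma

**Lemma.** Suppose that every variable has degree $c$. Let $U\subseteq X\subseteq V$ and $b>0$, and suppose that each variable outside $X$ has at most $b$ neighbours in $\Gamma(X)$. Then some nonempty $Y\subseteq X$ satisfies

$$\sum_{z\in\Gamma(Y)}D_z\le(c+b)|Y|,$$

with strict inequality if $w$ is odd.

*Proof.* For $0\le\tau<M=\max_vp_v$, the set $Y_\tau=\{v\in X:p_v>\tau\}$ is nonempty. A check lies in $\Gamma(Y_\tau)$ exactly when one of its neighbours in $X$ has value greater than $\tau$. Hence

$$\begin{aligned}
\int_0^M\sum_{z\in\Gamma(Y_\tau)}D_z\,d\tau
&=\sum_{z\in\Gamma(X)}D_z\max_{v\in X\cap\Gamma(z)}p_v
\;\le\sum_{z\in\Gamma(X)}p(\Gamma(z))\\
&\le c\,p(X)+b\,p(V\setminus X)
\;\le\;(c+b)\,p(X)=\int_0^M(c+b)|Y_\tau|\,d\tau .
\end{aligned}$$

The first inequality is (1). The second counts how often each variable occurs. The third holds because $X\supseteq U$, and it is strict if $w$ is odd. So some $Y_\tau$ has the required property. ∎

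## 4. Proof of Theorem A

It suffices to show that $e\ge\theta k$, strictly if $w$ is odd. This is clear if $e\ge k$, since $e\ge1$ and $\theta<1$. So assume $e<k$, and put

$$b=\frac{(1-\delta)ck}{k-e}.$$

Start with $X=U$. While some variable outside $X$ has more than $b$ neighbours in $\Gamma(X)$, add it to $X$. Each addition creates fewer than $c-b$ new neighbours. If $|X|$ reached $k$, we would have

$$|\Gamma(X)|<ce+(c-b)(k-e)=\delta ck,$$

contradicting expansion. So the process stops with $|X|<k$, and the Lemma applies to this $X$.

The set $Y$ given by the Lemma has at least $\delta c|Y|$ neighbours, so $D\delta c\le c+b$. That is,

$$D\delta-1\le\frac{(1-\delta)k}{k-e},$$

strictly if $w$ is odd. This rearranges to $e\ge\theta k$, strictly if $w$ is odd. ∎

## 5. Proof of Theorem B

Every variable has two neighbours, so the Lemma applies with $X=U$ and $c=b=2$. It gives a set $Y$ of $y$ edges, where $1\le y\le e$.

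- In the regular case, let $S$ be the set of endpoints of $Y$, and put $s=t=\epsilon d|S|/2$.
- In the bipartite case, let $S$ and $T$ be the sets of endpoints on the two sides, and put $s=\epsilon_1d_1|S|$ and $t=\epsilon_2d_2|T|$.

In both cases $s+t$ is the integer $\sum_{z\in\Gamma(Y)}D_z$. Thus $s+t\le4y$, and $s+t\le4y-1$ if $w$ is odd.

**Mixing.** The adjacency matrix (in the bipartite case, the biadjacency matrix) has constant top singular vectors. Lowering its top singular value to $\mu$ subtracts a constant matrix and leaves a matrix of norm $\mu$. Evaluating on indicator vectors gives, in the two cases respectively,

$$2y\le\frac{(1-\lambda)d^2}{2N}|S|^2+\mu|S|,\qquad y\le\frac{(1-\lambda)d_1d_2}{N}|S||T|+\mu\sqrt{|S||T|}.$$

Both inequalities say that

$$y\le a\,st+\rho\sqrt{st},\qquad\text{where}\quad a=\frac{1-\lambda}{N\epsilon^2},\quad\rho=\frac\lambda\epsilon. \tag{2}$$

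**Conclusion.** We claim that

$$y\le 2ayw+2\rho y. \tag{3}$$

Dividing by $y$ gives $w\ge(1-2\rho)/(2a)$, which is the theorem.

If $w$ is even, then $\sqrt{st}\le2y\le w$, and (3) follows from (2).

If $w$ is odd, then $s+t\le4y-1$ and $2y-1\le w$. Therefore

$$\sqrt{st}\le2y-\tfrac12\qquad\text{and}\qquad st\le2y(2y-1)+\tfrac14\le2yw+\tfrac14.$$

In the bipartite case $st$ is an integer, so the $\frac14$ can be dropped and (3) follows. In the regular case, (3) follows once $a/4\le\rho/2$. For an edge $uv$, the vector $\mathbf 1_u-\mathbf 1_v$ has Rayleigh quotient $-1$, so $\mu\ge1$. Also $\epsilon n\ge\epsilon d\ge1$. Hence $a/\rho=2(1-\lambda)/(\epsilon n\mu)\le2$, as required. ∎

## 6. The statements of Kelley and Sridhara

**Theorems 1 and 2 of [KS].** These assume that sets of fewer than $\alpha|V|$ variables expand, and assert $w>2\theta(\alpha|V|-1)-1$. Theorem 1 is the case $D=2$, and Theorem 2 is the general case. Apply Theorem A with $k=\lceil\alpha|V|\rceil-1$.

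**Theorem 3 of [KS]** is the regular case of Theorem B.

**Theorem 4 and Conjecture 1 of [KS].** Both assume $\epsilon_1d_1\le\epsilon_2d_2$. Equivalently, $\eta:=\epsilon_1\sqrt{d_1/d_2}$ is at most $\epsilon$. The lower bound in their Theorem 4 is

$$N\frac{d_1}{d_2}\epsilon_1\Big(\frac{\epsilon_1}2-\frac\mu{d_1}\Big)=N\eta\Big(\frac\eta2-\lambda\Big).$$

The conjectured lower bound is

$$N\left(\frac{\epsilon_1\epsilon_2}2-\frac{\mu}{2\sqrt{d_1d_2}}\Big(\epsilon_1\sqrt{\tfrac{d_1}{d_2}}+\epsilon_2\sqrt{\tfrac{d_2}{d_1}}\Big)\right)=N\left(\frac{\epsilon^2}2-\frac\lambda2\Big(\eta+\frac{\epsilon^2}\eta\Big)\right).$$

A nonpositive bound needs no proof. When either bound is positive, it is at most $N\epsilon(\epsilon/2-\lambda)$: the first because $\eta\le\epsilon$, and the second because $\eta+\epsilon^2/\eta\ge2\epsilon$. In that case $\lambda<\epsilon/2<1$, and Theorem B gives $w\ge N\epsilon(\epsilon/2-\lambda)$.

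**Theorem 5 of [KS] (Gaussian channel).** This follows from the stronger bound of Vontobel and Koetter [VK], which we reprove for completeness.

Let $H$ be the parity-check matrix of a connected Tanner graph with $n$ variables of degree $j$ and checks of degree $m$. Let $\mu_1=jm>\mu_2$ be the two largest eigenvalues of $HH^T$. The matrix $H^TH$ has the same nonzero eigenvalues and a constant top eigenvector. Multiplying (1) by $p_v$ and summing over all adjacent pairs $(v,z)$ gives the first inequality in

$$2j\|p\|_2^2\le\|Hp\|_2^2\le\mu_2\|p\|_2^2+(\mu_1-\mu_2)\frac{p(V)^2}{n}.$$

Since $p\ne0$, inequality (1) forces $m\ge2$. So the Gaussian weight satisfies

$$\frac{p(V)^2}{\|p\|_2^2}\ge\frac{n(2j-\mu_2)}{\mu_1-\mu_2}\ge\frac{n(4j-\mu_2m)}{(\mu_1-\mu_2)m},$$

which is their Theorem 5.

**Remark on LP decoding.** The decoding theorems of [FMSSW] and [V1] also follow, without duality. The LP decoder minimizes the $\ell_1$ distance to the received word, over all vectors $f$ that restrict at every check to a convex combination of local codewords. Let $x$ be the transmitted codeword, let $E$ be the set of errors, and let $f\ne x$ be feasible.

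The local codes are linear, so $p_v=|f_v-x_v|$ satisfies (1). The cost of $f$ minus the cost of $x$ is $p(V\setminus E)-p(E)$, which is positive if $|E|<e$. Section 4 showed that $e\ge\theta k$. Hence, under the hypotheses of Theorem A, LP decoding corrects every pattern of fewer than $\theta k$ errors.
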